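\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem*{notation}{Notation}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fkn}{\mathfrak{n}}
\newcommand{\fka}{\mathfrak{a}}
\newcommand{\fkb}{\mathfrak{b}}
\newcommand{\fkh}{\mathfrak{h}}
\newcommand{\fkm}{\mathfrak{m}}
\newcommand{\fks}{\mathfrak{s}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\SInd}{\mathrm{SInd}}

\begin{document}
\title{A short proof of the little groups theorem for supercharacters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marberg showed in \cite{Ma11} that the supercharacters of an algebra group $U_\fkn=U_\fkh\ltimes U_\fka$, where $\fka$ is an ideal of square zero, obey an analogue of Mackey's method of little groups. We give a short, self-contained proof of this theorem, including its explicit superinduction formula. The parametrization and the formula both come from one identity, obtained by averaging an additive character over $U_\fka\times U_\fka$. We then show that a similar correspondence holds for an arbitrary ideal, which need not have square zero or a complement.
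\end{abstract}

\section{Introduction}

The irreducible characters of the unitriangular group $U_n(q)$ resist classification, as the problem is wild. Andr\'e \cite{An95} and Yan \cite{Ya01} found a coarser family of characters which can be listed explicitly, and Diaconis and Isaacs \cite{DI08} extended their construction to every algebra group $U_\fkn=1+\fkn$. The resulting \emph{supercharacters} $\chi^\lambda_\fkn$ are indexed by the two-sided orbits of $U_\fkn$ on the dual space $\fkn^*$. They come with an operation, \emph{superinduction}, which takes the place of induction.

Marberg \cite{Ma11} carried several parts of the character theory of normal subgroups over to this setting. That work culminates in a version of the method of little groups \cite[Theorem 6.1]{Ma11}, which classifies the supercharacters of $U_\fkh\ltimes U_\fka$ when $\fka$ is an ideal with $\fka^2=0$, and writes each one as a superinduced function. Later, Andrews \cite{An16} and Panov \cite{Pa18} used ordinary induction to construct supercharacter theories of other semidirect products. For Marberg's theorem itself we know of no proof besides the original.

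The original proof has four stages. It determines the two-sided $U_\fka$-orbit of a functional by playing the orders of four stabilizers against one another. It uses this to decide when two supercharacters coincide. It next derives a product formula for $|U_\fkn\lambda U_\fkn|$. Finally, it evaluates the superinduced function as a sum over six group elements, using the earlier counts to simplify the constant.

The purpose of this paper is to replace that argument with a single identity. For $\lambda\in\fkn^*$, let $\fkm=\{X\in\fkn:\lambda(\fka X)=\lambda(X\fka)=0\}$, and let $\theta$ be the additive character of $\FF_q$ used to define supercharacters. We show in a few lines that
\[
\frac{\chi^\lambda_\fkn}{\chi_\fkn^\lambda(1)}=\frac{|\fkm|}{|\fkn|}\,\SInd_{U_\fkm}^{U_\fkn}\bigl(1+X\mapsto\theta(\lambda(X))\bigr).
\]
The right side sees only the values of $\lambda$ on $\fkm$, which gives the hard half of the classification. Summing the identity over $\lambda$ gives Marberg's formula. The description of the $U_\fka$-orbits, the stabilizer counts, the product formula and the sixfold sum are no longer needed.

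Several ingredients are borrowed. The subalgebra $\fkm$ and its invariance (Lemma \ref{stab}) are essentially in \cite[Lemma 6.1]{Ma11}. A character sum which detects $\fkm$ also appears in the last stage of Marberg's proof, where it is deduced from the description of the orbits. Our change is to evaluate such a sum directly and to derive everything else from it. The identity is a two-sided counterpart of the fact that $\chi_\fkn^\lambda$ is induced from a one-sided stabilizer of $\lambda$ \cite[Section 5]{DI08}; the one-sided character sum is used, for instance, in \cite[Section 2]{Pa18}.

The paper is organized as follows. Section \ref{prelim} collects the definitions and their immediate consequences. Section \ref{abelian} states and proves Marberg's theorem. Section \ref{general}, which is not needed for that proof, gives a correspondence for all supernormal algebra subgroups that to our knowledge is new. No result of \cite{Ma11} is assumed, and references to that paper follow the numbering of its arXiv version.

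\section{Preliminaries}\label{prelim}

This section reviews supercharacters, superinduction, and supernormal subgroups. All algebras are finite dimensional, associative and nilpotent over a fixed finite field $\FF_q$.

\subsection{Supercharacters of Algebra Groups}

The \emph{algebra group} of an algebra $\fkn$ is $U_\fkn=\{1+X:X\in\fkn\}$, with product $(1+X)(1+Y)=1+X+Y+XY$. It acts on both sides of $\fkn$ by multiplication, and on both sides of the dual space $\fkn^*$ by $(x\lambda y)(X)=\lambda(x^{-1}Xy^{-1})$. The two-sided orbits are the orbits of $U_\fkn\times U_\fkn$ when $(x,y)$ acts by $X\mapsto xXy^{-1}$ and $\lambda\mapsto x\lambda y^{-1}$.

\begin{notation}
We write $f\downarrow V$ for the restriction of a function $f$ to $V$. Fix a nontrivial homomorphism $\theta:\FF_q^+\to\CC^\times$, and for $\lambda\in\fkn^*$ define $\theta_\lambda:U_\fkn\to\CC$ by $\theta_\lambda(1+X)=\theta(\lambda(X))$.
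\end{notation}

If $\ell$ is a linear form on a finite $\FF_q$-vector space $V$, then
\begin{equation}\label{orth}
\frac1{|V|}\sum_{v\in V}\theta(\ell(v))=\begin{cases}1,&\text{if }\ell=0,\\0,&\text{otherwise,}\end{cases}
\end{equation}
since a nonzero form takes all values equally often. In particular the functions $\theta_\lambda$ are orthonormal for the usual inner product on $U_\fkn$.

The \emph{supercharacter} indexed by $\lambda\in\fkn^*$ is
\[
\chi^\lambda_\fkn=\frac{|U_\fkn\lambda|}{|\Omega|}\sum_{\mu\in\Omega}\theta_\mu,\qquad\text{where }\Omega=U_\fkn\lambda U_\fkn.
\]
This function depends only on $\Omega$. Diaconis and Isaacs \cite{DI08} prove that it is a character, though our arguments use only its definition. Different orbits give orthogonal supercharacters, so proportional supercharacters are equal. For $\chi=\chi^\lambda_\fkn$ put $m_\chi=\chi(1)/\langle\chi,\chi\rangle$. Orthonormality gives $m_\chi=|\Omega|/|U_\fkn\lambda|$, so
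\begin{equation}\label{mchi}
m_\chi\chi=\sum_{\mu\in\Omega}\theta_\mu\qquad\text{and}\qquad m_\chi\chi(1)=|\Omega|.
\end{equation}
Summing over all orbits shows that $m_\chi$ is the multiplicity of $\chi$ in the regular character. Since $x^{-1}\lambda y^{-1}$ runs uniformly over $\Omega$ as $x,y$ run over $U_\fkn$, we also have
\begin{equation}\label{avg}
\frac{\chi(1+X)}{\chi(1)}=\frac1{|\fkn|^2}\sum_{x,y\in U_\fkn}\theta(\lambda(xXy)).
\end{equation}

\subsection{Superinduction}

Let $\fkm\subset\fkn$ be a subalgebra. Given $f:U_\fkm\to\CC$, write $f^\circ$ for its extension by zero to $U_\fkn$, and set
\begin{equation}\label{sind}
\SInd_{U_\fkm}^{U_\fkn}(f)(1+X)=\frac1{|\fkm||\fkn|}\sum_{x,y\in U_\fkn}f^\circ(1+xXy).
\end{equation}
This is the \emph{superinduction} of \cite{DI08}. It is usually applied to linear combinations of supercharacters, but the formula defines a linear operator on all functions, and we use it in that generality.

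\subsection{Supernormal Subgroups and Stabilizers}

An algebra subgroup $U_\fka\subset U_\fkn$ is \emph{supernormal} if $\fka$ is a union of two-sided $U_\fkn$-orbits. As $ZA=(1+Z)A-A$ and $AZ=A(1+Z)-A$, this just says that $\fka$ is a two-sided ideal. In that case $U_\fka$ is normal, $U_\fkn$ acts on both sides of $\fka^*$, and restriction $\fkn^*\to\fka^*$ commutes with both actions. For $\alpha\in\fka^*$ define
\[
\fkm_\alpha=\{X\in\fkn:\alpha(\fka X)=\alpha(X\fka)=0\}.
\]
This is a subalgebra, since $\fka XY\subset\fka Y$ and $XY\fka\subset X\fka$.

\begin{lemma}\label{stab}
Let $\fka\subset\fkn$ be an ideal, and let $\alpha\in\fka^*$ and $x,y\in U_\fkn$.
\begin{enumerate}
\item[(1)] We have $x\alpha=\alpha=\alpha x$ if and only if $x\in U_{\fkm_\alpha}$.
\item[(2)] If $x\alpha y^{-1}=\alpha$, then $x\fkm_\alpha y^{-1}=\fkm_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x=1+X$, then $x^{-1}\alpha-\alpha$ and $\alpha x^{-1}-\alpha$ are the forms $A\mapsto\alpha(XA)$ and $A\mapsto\alpha(AX)$. This proves (1). In (2) we are given that $\alpha(B)=\alpha(x^{-1}By)$ for all $B\in\fka$. Hence for $X\in\fkm_\alpha$ and $A\in\fka$,
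\[
\alpha(xXy^{-1}\cdot A)=\alpha(X\cdot y^{-1}Ay)=0\qquad\text{and}\qquad\alpha(A\cdot xXy^{-1})=\alpha(x^{-1}Ax\cdot X)=0.\qedhere
\]
\end{proof}

\section{Supercharacters of Abelian Semidirect Products}\label{abelian}

The classical method of little groups \cite[Section 8.2]{Se77} obtains each irreducible character of $H\ltimes A$, for $A$ abelian, from a linear character of $A$ and an irreducible character of its stabilizer in $H$. In this section we prove the supercharacter version.

Throughout the section, $U_\fkn=U_\fkh\ltimes U_\fka$ is a semidirect product of algebra groups with $U_\fka$ supernormal and $\fka^2=0$. Thus $\fkn=\fkh\oplus\fka$, where $\fkh$ is a subalgebra and $\fka$ is an ideal. The following lemma is the identity from the introduction.

\begin{lemma}\label{key}
Let $\lambda\in\fkn^*$, and put $\alpha=\lambda\downarrow\fka$ and $\fkm=\fkm_\alpha$.
\begin{enumerate}
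\item[(1)] For all $a,b\in U_\fka$, the functionals $a\lambda b$ and $\lambda$ agree on $\fkm$.
\item[(2)] We have $\displaystyle\frac{\chi_\fkn^\lambda}{\chi^\lambda_\fkn(1)}=\frac{|\fkm|}{|\fkn|}\,\SInd_{U_\fkm}^{U_\fkn}(\theta_\lambda\downarrow U_\fkm)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $A,B\in\fka$ and $X\in\fkn$ we have $AXB\in\fka^2=0$, so
\[
\lambda\bigl((1+A)X(1+B)\bigr)=\lambda(X)+\alpha(AX+XB).
\]
The last term is a linear form in the pair $(A,B)$, and it vanishes identically exactly when $X\in\fkm$. This proves (1), and by (\ref{orth}) it also shows that
\[
\frac1{|\fka|^2}\sum_{a,b\in U_\fka}\theta(\lambda(aXb))=(\theta_\lambda\downarrow U_\fkm)^\circ(1+X).
\]
Replace $X$ by $xXy$ and average over $x,y\in U_\fkn$. On the left, $a$ and $b$ are absorbed into $x$ and $y$, leaving (\ref{avg}). On the right we get $|\fkm|/|\fkn|$ times (\ref{sind}). This is (2).
\end{proof}

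We now introduce the objects in the theorem. Since $U_\fka$ acts trivially on $\fka^*$, its supercharacters are the linear characters $\tau=\theta_\alpha$ for $\alpha\in\fka^*$. The group $U_\fkh$ acts on them on both sides by $g\theta_\alpha h=\theta_{g\alpha h}$. Let $\cO_\tau$ be the two-sided orbit of $\tau$, and let
\[
S_\tau=\{g\in U_\fkh:g\tau=\tau=\tau g\}\qquad\text{and}\qquad T_\tau=\{(g,h)\in U_\fkh\times U_\fkh:g\tau h^{-1}=\tau\}.
\]
By Lemma \ref{stab}, $S_\tau$ is the algebra group of $\fks_\tau=\fkh\cap\fkm_\alpha$, and $T_\tau$ preserves $\fks_\tau$ and so acts on $\fks_\tau^*$. As $\fka^2=0$ we have $\fka\subset\fkm_\alpha$, and therefore
\[
\fkm_\alpha=\fka\oplus\fks_\tau\qquad\text{and}\qquad U_{\fkm_\alpha}=U_\fka S_\tau.
\]
Because $T_\tau\supset S_\tau\times S_\tau$, each $T_\tau$-orbit in $\fks_\tau^*$ is a union of two-sided $S_\tau$-orbits. Call two supercharacters of $S_\tau$ equivalent if their indices lie in the same $T_\tau$-orbit, and write $\cC_\psi$ for the equivalence class of $\psi$.

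\begin{theorem}[{Marberg \cite[Theorem 6.1]{Ma11}}]\label{main}
Let $U_\fkn=U_\fkh\ltimes U_\fka$ with $U_\fka$ supernormal and $\fka^2=0$, and let $\cR$ contain one representative of each two-sided $U_\fkh$-orbit of supercharacters of $U_\fka$. Every supercharacter of $U_\fkn$ has the form $\chi^\lambda_\fkn$ with $\chi_\fka^{\lambda\downarrow\fka}\in\cR$, and for such $\lambda$ the rule
\[
\chi^\lambda_\fkn\mapsto(\cO_\tau,\cC_\psi),\qquad\text{where }\tau=\chi_\fka^{\lambda\downarrow\fka}\text{ and }\psi=\chi_{\fks_\tau}^{\lambda\downarrow\fks_\tau},
\]
is a well-defined bijection from the supercharacters of $U_\fkn$ to the pairs $(\cO_\tau,\cC_\psi)$ with $\tau\in\cR$ and $\psi$ a supercharacter of $S_\tau$. The supercharacter $\chi$ corresponding to $(\cO_\tau,\cC_\psi)$ satisfies
\begin{equation}\label{formula}
m_\chi\chi=\SInd_{U_\fka S_\tau}^{U_\fkn}\biggl(\sum_{\vartheta\in\cC_\psi}m_\vartheta|\cO_\tau|\,\tilde\vartheta\otimes\tilde\tau\biggr),
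\end{equation}
where $\tilde\vartheta(as)=\vartheta(s)$ and $\tilde\tau(as)=\tau(a)$ for $a\in U_\fka$ and $s\in S_\tau$.
\end{theorem}

\begin{remark}
Both $\tilde\vartheta$ and $\tilde\tau$ are characters of $U_\fka S_\tau$. The first is lifted from the quotient $S_\tau$, and the second is multiplicative because conjugation by $S_\tau$ fixes $\tau$.
\end{remark}

\begin{proof}
Restriction maps each two-sided orbit $\Omega\subset\fkn^*$ equivariantly onto a two-sided $U_\fkn$-orbit in $\fka^*$. The image is a two-sided $U_\fkh$-orbit, since $U_\fka$ acts trivially there, so it contains exactly one $\alpha$ with $\tau=\theta_\alpha\in\cR$. We may therefore fix $\tau$ and consider only the orbits $\Omega$ which meet
\[
E=\{\lambda\in\fkn^*:\lambda\downarrow\fka=\alpha\}.
\]
Write $\fkm=\fkm_\alpha$ and $\fks=\fks_\tau$. As $\fkm=\fka\oplus\fks$, each element of $\fks^*$ is the restriction of exactly $|\fkn|/|\fkm|$ elements of $E$. The bijection thus amounts to the claim that, for $\lambda,\mu\in E$,
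\begin{equation}\label{claim}
\chi_\fkn^\mu=\chi^\lambda_\fkn\qquad\text{if and only if}\qquad\mu\downarrow\fks\in T_\tau\cdot(\lambda\downarrow\fks).
\end{equation}

Suppose $\chi_\fkn^\mu=\chi^\lambda_\fkn$, so that $\mu=g(a\lambda b)h^{-1}$ for some $g,h\in U_\fkh$ and $a,b\in U_\fka$. By Lemma \ref{key}(1), $a\lambda b$ agrees with $\lambda$ on $\fka$ and on $\fks$. Restricting to $\fka$ shows that $(g,h)\in T_\tau$, and then restricting to $\fks$ gives $\mu\downarrow\fks=(g,h)\cdot(\lambda\downarrow\fks)$. Conversely, if this equation holds for some $(g,h)\in T_\tau$, then $\mu$ and $g\lambda h^{-1}$ agree on $\fka\oplus\fks=\fkm$. By Lemma \ref{key}(2) their supercharacters are proportional, hence equal. This proves (\ref{claim}).

Now let $\chi$ correspond to $(\cO_\tau,\cC_\psi)$. Let $\Omega$ be its orbit and let $\Psi\subset\fks^*$ be the $T_\tau$-orbit defining $\cC_\psi$. By (\ref{claim}), $\Omega\cap E$ consists of all $\mu\in E$ with $\mu\downarrow\fks\in\Psi$. For $\mu\in E$, $a=1+A\in U_\fka$ and $s=1+H\in S_\tau$, we have $\theta_\mu(as)=\tau(a)\theta_\mu(s)$ because $\alpha(AH)=0$. So by (\ref{mchi}), applied to $S_\tau$, the function $f=\sum_{\vartheta\in\cC_\psi}m_\vartheta\,\tilde\vartheta\otimes\tilde\tau$ satisfies
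\[
f(as)=\tau(a)\sum_{\eta\in\Psi}\theta_\eta(s)=\frac{|\fkm|}{|\fkn|}\sum_{\mu\in\Omega\cap E}\theta_\mu(as).
\]
Applying Lemma \ref{key}(2) to each term gives $\SInd_{U_\fkm}^{U_\fkn}(f)=|\Omega\cap E|\,\chi/\chi(1)$. Finally, $\Omega\cap E$ is a fiber of the equivariant map $\Omega\to\cO_\tau$, and all fibers have the same size. Thus $|\cO_\tau||\Omega\cap E|=|\Omega|=m_\chi\chi(1)$, and (\ref{formula}) follows.
\end{proof}

\section{Arbitrary Supernormal Algebra Subgroups}\label{general}

For irreducible characters, the method of little groups is a consequence of the Clifford correspondence \cite[Theorem 6.11]{Is76}, which applies to every normal subgroup. In this section we give an analogous correspondence for supercharacters.

Let $\fka\subset\fkn$ be any ideal, and fix $\alpha\in\fka^*$ and $\tau=\chi^\alpha_\fka$. Since $U_\fka$ is normal, $U_\fkn\times U_\fkn$ permutes the two-sided $U_\fka$-orbits in $\fka^*$, and hence the supercharacters of $U_\fka$. Let $\cO_\tau$ and $I_\tau$ be the orbit and stabilizer of $\tau$, and put
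\[
\fkb=\fka+\fkm_\alpha\qquad\text{and}\qquad E=\{\lambda\in\fkn^*:\lambda\downarrow\fka\in U_\fka\alpha U_\fka\}.
\]
Then $\fkb$ is a subalgebra, and $U_\fkb=U_\fka U_{\fkm_\alpha}$ because $1+A+X=(1+A(1+X)^{-1})(1+X)$. The group $I_\tau$ is the product of $U_\fka\times U_\fka$ with the stabilizer of $\alpha$. The first factor preserves $\fkb$ because it acts trivially on $\fkn/\fka$, and the second does so by Lemma \ref{stab}(2). By Lemma \ref{stab}(1), $I_\tau$ contains $U_\fkb\times U_\fkb$. As before, we call two supercharacters of $U_\fkb$ equivalent if their indices lie in the same $I_\tau$-orbit. A supercharacter of $U_\fkn$ or $U_\fkb$ \emph{lies over} $\tau$ if one of its indices restricts to an element of $U_\fka\alpha U_\fka$.

When $\fka^2\neq0$, the expansion in the proof of Lemma \ref{key} has a quadratic term $\alpha(AXB)$. We avoid it by placing $A$ and $B$ on opposite sides of an equation. The result is a two-sided version of the description of one-sided orbits in \cite[Lemma 4.2]{DI08}, and resembles Pukanszky's condition in the orbit method.

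\begin{lemma}\label{linear}
If $\lambda,\mu\in E$ agree on $\fkb$, then $\mu\in U_\fka\lambda U_\fka$.
\end{lemma}

\begin{proof}
After acting on both functionals by the same element of $U_\fka\times U_\fka$, we may assume that both restrict to $\alpha$. The forms $X\mapsto\alpha(AX-XB)$, for $A,B\in\fka$, make up a subspace of $\fkn^*$ whose common kernel is $\fkm_\alpha$. This subspace therefore contains every form vanishing on $\fkm_\alpha$, and in particular $\mu-\lambda$. For the corresponding $A$ and $B$ we have $\mu(X(1+B))=\lambda((1+A)X)$ for all $X\in\fkn$.
\end{proof}

\begin{theorem}\label{clifford}
For $\lambda\in E$, send $\chi^\lambda_\fkn$ to the equivalence class of $\chi_\fkb^{\lambda\downarrow\fkb}$. This defines a bijection from the supercharacters of $U_\fkn$ lying over $\tau$ to the equivalence classes of supercharacters of $U_\fkb$ lying over $\tau$. If $\chi$ corresponds to $\cC$, then
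\[
m_\chi\chi=|\cO_\tau|\,\SInd_{U_\fkb}^{U_\fkn}\biggl(\sum_{\vartheta\in\cC}m_\vartheta\vartheta\biggr).
\]
\end{theorem}

\begin{proof}
For $\lambda\in E$ we have $x\lambda y^{-1}\in E$ exactly when $(x,y)\in I_\tau$. So $\Omega\mapsto\Omega\cap E$ is a bijection from the two-sided orbits meeting $E$ to the $I_\tau$-orbits in $E$. Restriction to $\fkb$ is $I_\tau$-equivariant, and maps $E$ onto the set of $\nu\in\fkb^*$ with $\nu\downarrow\fka\in U_\fka\alpha U_\fka$. By Lemma \ref{linear}, $\Omega\cap E$ is the full preimage of its image $\Psi\subset\fkb^*$. This gives the bijection.

Let $\chi$ and $\cC$ correspond to $\Omega$ and $\Psi$, and put $f=\sum_{\vartheta\in\cC}m_\vartheta\vartheta=\sum_{\nu\in\Psi}\theta_\nu$. The preimage of each $\nu\in\Psi$ is a coset of the annihilator of $\fkb$, so (\ref{orth}) gives
\[
\sum_{\mu\in\Omega\cap E}\theta_\mu=\frac{|\fkn|}{|\fkb|}f^\circ.
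\]
Evaluate at $1+xXy$ and average over $x,y\in U_\fkn$. By (\ref{avg}) and (\ref{sind}) we obtain $|\Omega\cap E|\,\chi/\chi(1)=\SInd_{U_\fkb}^{U_\fkn}(f)$. Since $\Omega\cap E$ is a fiber of the equivariant map $\Omega\to\cO_\tau$, we again have $|\cO_\tau||\Omega\cap E|=|\Omega|=m_\chi\chi(1)$.
\end{proof}

Under the hypotheses of Section \ref{abelian} we have $U_\fkb=U_\fka S_\tau$, and the functions called $f$ in the two proofs coincide. We close with a small case that Theorem \ref{main} does not cover.

\begin{example}
Let $\fkn$ be the algebra of strictly upper triangular $3\times3$ matrices, with basis $e_{12},e_{23},e_{13}$. Let $\fka$ be the ideal spanned by $e_{12}+e_{23}$ and $e_{13}$, so that $\fka^2\ne0$. Put $c=\alpha(e_{13})$.
\begin{enumerate}
\item[(i)] If $c=0$, then $\fkb=\fkn$ and $\cO_\tau=\{\tau\}$. There are $q$ such $\tau$, and over each lie $q$ linear supercharacters.
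\item[(ii)] If $c\neq0$, then $U_\fka\alpha U_\fka$ consists of all $q$ functionals with value $c$ at $e_{13}$, so $\cO_\tau=\{\tau\}$. Here $\fkm_\alpha=\FF_qe_{13}$ and $\fkb=\fka$, so exactly one supercharacter $\chi$ lies over $\tau$, and $q\chi=\SInd_{U_\fka}^{U_\fkn}(\tau)$.
\end{enumerate}
This accounts for all $q^2+q-1$ supercharacters of $U_3(q)$.
\end{example}

\end{document}
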